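\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{mainquestion}[theorem]{Main Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}[theorem]
\newcommand{\R}{\mathbb R}
\newcommand{\Vop}{\mathbb V}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\NMP}{\Box\mathrm{MP}(\R)}
\newcommand{\Th}{\mathsf{NMP}^+}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\res}{\mathbin{\upharpoonright}}
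\newcommand{\cat}{{}^\frown}

\title{The Necessary Maximality Principle is consistent with every local large cardinal axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 03E55, 03E57, 03E60. Keywords: maximality principle, large cardinals, determinacy, ordinal definability.}}

\begin{abstract}
If there are a supercompact cardinal and a proper class of Woodin cardinals, then every set belongs to a transitive model of ZFC and the Necessary Maximality Principle for arbitrary forcing with real parameters. The principle is therefore compatible with huge cardinals, with $I_0$, and with every other large cardinal axiom that can be verified in a rank initial segment of the universe.
\end{abstract}

Let $\Diamond\varphi$ say that $\varphi$ holds in some set-forcing extension, and $\Box\varphi$ that it holds in all of them. The Necessary Maximality Principle $\NMP$ is the scheme
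$$\Box\;\forall x\in\R\;\bigl(\Diamond\Box\varphi(x)\to\varphi(x)\bigr).$$
We prove from large cardinals that every $V_\alpha$ is a rank initial segment of a transitive model of this scheme.

Hamkins \cite{Ham} introduced the principle together with two weaker ones: $\MP(\R)$, which omits the outer $\Box$, and $\MP$, which omits the parameter as well. Related principles were studied independently by Stavi and V\"a\"an\"anen \cite{SV}. The weaker principles are obtained by collapsing a sufficiently reflective cardinal, and so they coexist easily with large cardinals. The necessary form for c.c.c.~forcing can also be forced, and Hamkins and Woodin \cite{HW} showed that it has the consistency strength of a weakly compact cardinal.

The unrestricted principle is much harder to obtain. As reported in \cite{HW}, Woodin proved that $\NMP$ implies $\AD^{L(\R)}$, strengthening a result of Welch, and that it is consistent relative to $\AD_\R+{}$``$\Theta$ is regular''. To our knowledge the consistency proof has not been published. Unlike the weaker principles, $\NMP$ is refuted by a standard large cardinal axiom.

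\begin{observation}[Usuba \cite{Usu17,Usu19}]\label{usuba}
If there is an extendible cardinal, then $\NMP$ fails.
\end{observation}

Usuba proved from an extendible cardinal that the mantle $\mathbb M$, a definable forcing-invariant class, is a ground model of $V$. Some forcing extension then has the form $\mathbb M[x]$ for a real $x$. There the statement $V\ne\mathbb M[x]$ is false, but any nontrivial forcing makes it true permanently. Noting that Woodin's model has no strong large cardinals, Usuba raised the following question, with supercompact cardinals as his example.

\begin{mainquestion}[Usuba \cite{Usu17}]
Is $\NMP$ consistent with strong large cardinals?
\end{mainquestion}

We give a positive answer for all local axioms at once. Write $\Th$ for the theory $\ZFC+\NMP+{}$``there is a proper class of Woodin cardinals''.

\begin{maintheorem}\label{main}
Suppose that there are a supercompact cardinal and a proper class of Woodin cardinals. Then every set is an element of a transitive model of $\Th$.
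\end{maintheorem}

A transitive model that contains $V_\alpha$ has every large cardinal witnessed in $V_\alpha$. So the theorem applies to huge cardinals, to the rank-into-rank axioms through $I_0$, and to $\lambda$-supercompactness for any prescribed $\lambda$. Full supercompactness is not local, and we do not settle that case of Usuba's question.

Most of the proof takes place under determinacy. For each countable set of ordinals $s$ we extend an initial segment of $\HOD_s$ by adjoining a long ``random'' sequence of further parameters. The first task is to construct the measures that give this meaning. The second is to show that the resulting models satisfy $\ZFC$, that forcing over them amounts to enlarging $s$, and that they satisfy $\NMP$ once $s$ is large enough. At the end we let $s$ code a given set, and use Woodin's Sealing Theorem to find the model inside $V$. Along the way we reprove Woodin's consistency theorem; we do not know how far our argument overlaps with his.

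Until the end of the proof of Theorem \ref{models} we work in the theory
\begin{equation}
\ZF+\DC+\AD^++\AD_\R+\text{``$\Theta$ is regular''}+V=L(\mathcal P(\R)).\tag{$\star$}
\end{equation}
We use the following known results.

\begin{fact}\label{facts}
Assume $(\star)$, and let $s$ be a set of ordinals.
\begin{enumerate}
\item Every set of reals is Suslin and has the Baire property, every relation on $\R$ can be uniformized, and wellordered unions of meager sets are meager. The regular cardinals are unbounded in $\Theta$, and $\omega_1$ is inaccessible in $\HOD_s$.
\item {\rm(Solovay \cite{Sol})} For every $A\subseteq\mathcal P_{\omega_1}(\R)$ there is $f:\R^{<\omega}\to\R$ such that $A$ contains all or none of the countable sets closed under $f$.
\item {\rm(Woodin; see \cite[\S3]{CK})} Every set is ordinal definable from a countable subset of $\Theta$.
\item {\rm(Woodin; see \cite[Theorem 3.4]{CK})} Every $\OD_s$ set of reals has an $\OD_s$ $\infty$-Borel code.
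\item {\rm(Woodin; see \cite[\S5]{KW})} The supremum $\theta_s$ of the ordinals onto which $\R$ can be mapped by an $\OD_s$ function is a Woodin cardinal in $\HOD_s$.
\end{enumerate}
\end{fact}

Call a set \emph{small} if it is a surjective image of a set of reals. Since $\Theta$ is regular, every function from a small set to $\Theta$ is bounded.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For any set $Z$ and any small set $Y$, the family of subsets of $Y$ that are ordinal definable from $Z$ and a real is small.
\item Every $\R$-indexed family of nonempty subsets of $\mathcal P(\R)$ has a choice function.
\item If $s$ is a set of ordinals and $y$ is a bounded subset of $\omega_1$, then $\HOD_{s,y}=\HOD_s[y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adding a surjection onto $Y$ to the parameter $Z$, we may assume that $Y=\R$. Uniformization gives a function $f$ with $f(x)\in\R\setminus\OD_{Z,x}$ for every real $x$. This function is not ordinal definable from $Z$ and a real. By Wadge's lemma, every member of the family is a continuous preimage of its graph.

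(2) The least Wadge ranks occurring in the members of the family are bounded. So there is one set $B$ such that each member contains a continuous preimage of $B$. Choose the continuous functions by uniformization.

(3) First let $x$ be a real, and let $Y=\{\alpha<\gamma\mid\varphi(\alpha,s,x)\}$, where $\varphi$ may have ordinal parameters. The sequence of least $\OD_s$ $\infty$-Borel codes for the sets $\{x'\mid\varphi(\alpha,s,x')\}$ belongs to $\HOD_s$, so $Y\in\HOD_s[x]$. Thus $\HOD_{s,x}=\HOD_s[x]$. Now let $y\subseteq\beta<\omega_1$, and take surjections $e_0,e_1:\omega\to\beta$ that are mutually generic over $\HOD_{s,y}$. Using the real that codes $(\beta,<,y)$ via $e_i$, we get $\HOD_{s,y}\subseteq\HOD_s[y][e_i]$. These two extensions intersect in $\HOD_s[y]$.
\end{proof}

A \emph{point} is a countable elementary submodel $M$ of $(\HC,\in)$. Points are transitive, belong to $\HC$, and are determined by their reals. A \emph{club} is the set of all points closed under some function $f:\R\to\R$. Uniformization provides Skolem functions acting on real codes. Hence every element of $\HC$ belongs to a point of any given club, and the elementary submodels of any expansion of $\HC$ by countably many relations include a club. Clubs are closed under unions of increasing $\omega$-sequences, and by Fact \ref{facts}(2) they generate an ultrafilter.

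A \emph{chain} is a sequence of points $c=\langle M_\xi\mid\xi\le\alpha\rangle$, where $\alpha<\omega_1$, that takes unions at limits and satisfies $c\res(\xi+1)\in M_{\xi+1}$ for all $\xi<\alpha$. It \emph{lies in} a club if all its points belong to that club. When we write $c=c_0\cat c_1$, both pieces are understood to be chains, so $c_0$ belongs to the first point $c_1(0)$ of $c_1$.

Fix an ordinal $0<\Lambda<\Theta$ and a surjection $\rho:\R\to\Lambda$ sending the zero real to $0$. Write $\rho[M]$ for the image of $M\cap\R$. Given a chain $c$ as above, define sets $D_\eta\subseteq\alpha+1$ by recursion on $\eta<\Lambda$:
$$\xi\in D_\eta\iff \xi\text{ is a limit point of }D_\zeta\text{ for every }\zeta\in\rho[M_\xi]\cap\eta.$$
Limit points are understood to be nonzero. The chain has \emph{order} $\eta$ if $\alpha=\min D_\eta$. The sets $D_\eta$ decrease with $\eta$. Membership of $\xi$ in $D_\eta$ is unchanged if we pass to an interval of the chain that contains $\xi$ and begins at a non-limit index. The chains of order $0$ are just the points. If $c$ has order $\eta>0$, then $\alpha$ is a limit ordinal, and $c_1$ has order $\eta$ whenever $c=c_0\cat c_1$.

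Let $F_\eta$ consist of those sets of chains of order $\eta$ that contain all such chains lying in some club. This filter is countably complete, and it is \emph{normal} in the following sense.
\begin{quote}
Suppose that $A_v\in F_{\eta_v}$ for each $v\in\HC$. Then there is a club $\CC$ such that $c\in A_v$ whenever $c$ lies in $\CC$, $v\in c(0)$, and $c$ has order $\eta_v$.
\end{quote}
Indeed, by Lemma \ref{basic}(2) we can choose for each real $z$ coding a set $v$ a function $f_z$ witnessing $A_v\in F_{\eta_v}$. Let $\CC$ consist of the points closed under $(z,x)\mapsto f_z(x)$. For the ultrafilter $F_0$, normality lets us press down: if almost every point $M$ contains some $v$ with a property $P(v,M)$, then a single $v$ works for almost every $M$.

\begin{theorem}\label{ultra}
For every $\eta<\Lambda$, the filter $F_\eta$ is a proper ultrafilter.
\end{theorem}

Measures on chains of a fixed countable length come from the theorem of Martin and Woodin on long games; see \cite{Mar,Tra}. We need chains whose length depends on the chain itself. Our orders are modelled on those of the points of a Radin generic club \cite{Rad}, and the proof adapts the Prikry property and Mathias's criterion for genericity.

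We argue by induction on $\eta$. The case $\eta=0$ has been noted, so fix $\eta>0$ and assume the theorem below $\eta$. We first cut the chains of order $\eta$ into $\omega$ blocks of smaller order. To each finite sequence $u$ of chains assign an ordinal $r(u)<\eta$, as follows.
\begin{itemize}
\item If $\eta$ is a successor or has cofinality $\omega$, fix a nondecreasing sequence $\langle\zeta_n\mid n<\omega\rangle$ cofinal in $\eta$, and let $r(u)=\zeta_{|u|}$.
\item Otherwise let $r(\emptyset)=0$ and $r(u)=\sup(\rho[M]\cap\eta)$, where $M$ is the last point of the last chain of $u$.
\end{itemize}
A \emph{stem} is a finite sequence $u=\langle b_i\mid i<n\rangle$ in which each $b_i$ is a chain of order $r(u\res i)$ with $u\res i\in b_i(0)$. A \emph{branch} is an infinite sequence $\vec b$ whose finite initial segments are stems. Its \emph{top} is the union $M$ of its points, and $c(\vec b)$ is the chain obtained by concatenating the blocks $b_n$ and appending $M$. Notice that every $\zeta\in\rho[M]\cap\eta$ satisfies $\zeta\le r(\vec b\res n)$ for all large $n$. Let $\CC_0$ be a club of points $M$ such that $r(u)\in\rho[M]$ for every stem $u\in M$.

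\begin{sublemma}\label{cut}
Let $\CC\subseteq\CC_0$ be a club. The chains of order $\eta$ lying in $\CC$ are exactly the chains $c(\vec b)$ for branches $\vec b$ whose blocks lie in $\CC$, and there are such branches.
\end{sublemma}

\begin{proof}
Such branches exist by the induction hypothesis and $\DC$. Given one, write $c(\vec b)=\langle M_\xi\mid\xi\le\alpha\rangle$ and $r_n=r(\vec b\res n)$. Among the indices of the $n$th block, only the last belongs to $D_{r_n}$. So no index $\xi$ of this block is a limit point of $D_{r_n}$. Since $r_n\in\rho[M_\xi]\cap\eta$, it follows that $\xi\notin D_\eta$. On the other hand, if $\zeta\in\rho[M_\alpha]\cap\eta$, then $D_{r_n}\subseteq D_\zeta$ for all large $n$, so $\alpha$ is a limit point of $D_\zeta$. Thus $c(\vec b)$ has order $\eta$.

Conversely, let $c=\langle M_\xi\mid\xi\le\alpha\rangle$ have order $\eta$ and lie in $\CC$. Suppose that we have cut a proper initial segment of $c$ into a stem $u$. Then $u$ belongs to the next point, so $r(u)\in\rho[M_\alpha]\cap\eta$ and $D_{r(u)}$ is unbounded in $\alpha$. Cutting at its next element extends $u$ to a longer stem. This produces a branch $\vec b$, and $c(\vec b)$ is an initial segment of $c$ by continuity. It has order $\eta$, so it equals $c$.
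\end{proof}

Thus $F_\eta$ is proper. Now fix a set $A$ of chains, which we must show that $F_\eta$ measures. Given a branch $\vec b$ with top $M$ and a function $e:\omega\to M$, let $x_e$ be the real whose $n$th value codes the atomic diagram of $e(0),\ldots,e(n)$ in the structure $(M,=,\in,\{\vec b\res k\mid k<\omega\})$. If $e$ is onto, then $x_e$ determines $\vec b$. So there is a tree $T$ on some $\omega\times\kappa$, with $\kappa$ infinite, such that for all branches $\vec b$ and all surjective $e$,
$$c(\vec b)\in A\iff\text{the section }T_{x_e}\text{ is illfounded}.$$

Say that $X\subseteq\HC$ is \emph{large at} a stem $u$ if $u\cat\langle b\rangle\in X$ for $F_{r(u)}$-almost all $b$. Put $Z=(T,\rho,r)$, and let $\Delta$ be the family of subsets of $\HC$ that are ordinal definable from $Z$ and a real. By Lemma \ref{basic}(1) we may write $\Delta=\{B_z\mid z\in\R\}$. For a point $M$, let
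\begin{align*}
\Delta_M&=\{B_z\cap M\mid z\in M\},\\
U_M&=\{(u,B_z\cap M)\mid u,z\in M\text{ and }B_z\text{ is large at }u\}.
\end{align*}
A set is \emph{$M$-definable} if it is ordinal definable from $Z$, $M$, $\Delta_M$, $U_M$ and an element of $M$.

\begin{sublemma}\label{trace}
For almost every point $M$, every $M$-definable subset of $M$ belongs to $\Delta_M$.
\end{sublemma}

\begin{proof}
Suppose not. By pressing down, there is $p\in\HC$ such that almost every $M$ has a counterexample that is ordinal definable from $Z,M,\Delta_M,U_M,p$. Let $X_M$ be the first one in the canonical enumeration of the sets ordinal definable from these parameters, and let $f(M)$ be its index. Put
$$X=\{v\in\HC\mid v\in X_M\text{ for almost all }M\}.$$
By normality, $X_M=X\cap M$ for almost all $M$.

The ultrapower of the ordinals by $F_0$ is wellfounded, by $\DC$ and countable completeness. So $f$ is determined almost everywhere by an ordinal, namely its rank in this ultrapower. Moreover, any two enumerations of $\Delta$ yield the same $\Delta_M$ and $U_M$ for almost all $M$. Therefore $X$ is ordinal definable from $Z$ and $p$. But then $X\in\Delta$, and so $X_M\in\Delta_M$ for almost all $M$, a contradiction.
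\end{proof}

Expand $\HC$ by predicates for the stems, for the relation $v\in B_z$, and for the relation ``$B_z$ is large at $u$''. Choose a club $\CC\subseteq\CC_0$ whose points satisfy Lemma \ref{trace} and are elementary in this expansion. By normality and the induction hypothesis, we may also arrange that whenever $u\cat\langle b\rangle$ is a stem, $b$ lies in $\CC$ and $z\in b(0)$,
\begin{equation}
u\cat\langle b\rangle\in B_z\iff B_z\text{ is large at }u.\tag{$\dagger$}
\end{equation}
A set $E$ of stems is \emph{stable} if it consists of exactly the stems at which it is large. A branch is \emph{eventually in} $E$ if all its sufficiently long initial segments belong to $E$.

\begin{sublemma}\label{decide}
For every $M\in\CC$ there is $z\in M$ such that $B_z$ is stable and, for every branch $\vec b$ lying in $\CC$ with top $M$, we have $c(\vec b)\in A$ if and only if $\vec b$ is eventually in $B_z$.
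\end{sublemma}

\begin{proof}
In this proof, stems are elements of $M$, and branches lie in $\CC$ and have top $M$. By elementarity, intersection with $M$ is a Boolean isomorphism from $\{B_z\mid z\in M\}$ onto $\Delta_M$. We transfer largeness along it, so that $X\in\Delta_M$ is large at $u$ when $(u,X)\in U_M$. For each stem this defines an ultrafilter on $\Delta_M$. Again by elementarity, $B_z\cap M$ is stable in the resulting sense if and only if $B_z$ is stable. By $(\dagger)$, for each $X\in\Delta_M$ and each branch $\vec b$, all sufficiently large $n$ satisfy
\begin{equation}
\vec b\res(n+1)\in X\iff X\text{ is large at }\vec b\res n.\tag{$\ddagger$}
\end{equation}
In particular, a branch is eventually in or eventually out of each stable member of $\Delta_M$. All the subsets of $M$ constructed below are $M$-definable, and hence belong to $\Delta_M$.

Let $X$ be an $M$-definable set of stems that is large at each of its members. Starting with $X$, repeatedly add all stems at which the current set is large, taking unions at limits. The process ends with a stable set $X^+$. We claim that a branch that is eventually in $X^+$ meets $X$ infinitely often. To see this, consider the set of stems $u\cat\langle b\rangle$ that entered $X^+$ strictly before $u$ did. It is large at every $u\in X^+\setminus X$. By $(\ddagger)$, a branch that stayed in $X^+\setminus X$ would give a descending sequence of ordinals.

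Next consider infinitary propositional formulas about a branch. The atoms are the statements ``$v$ is an initial segment of the branch'', for $v\in M$. We allow negations, and disjunctions indexed either by a set of ordinals or by a subset of $M$. Subformulas of $M$-definable formulas are $M$-definable. To each $M$-definable formula $\varphi$ we assign a stable set $E_\varphi$, by recursion. For the atom given by $v$, take $X^+$, where $X$ is the set of stems extending $v$. For a negation, take the complement within the stems. For $\bigvee_i\varphi_i$, take $(\bigcup_iE_{\varphi_i})^+$.

We show by induction that a branch satisfies $\varphi$ if and only if it is eventually in $E_\varphi$. Atoms and negations are covered by the remarks above. For a disjunction, it suffices to show that a branch meeting $X=\bigcup_iE_{\varphi_i}$ infinitely often is eventually in a single $E_{\varphi_i}$.

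Suppose first that the indices are ordinals. For $u\in X$, let $i(u)$ be least with $u\in E_{\varphi_{i(u)}}$. The set of stems $u\cat\langle b\rangle$ such that $u\in X$ and $u\cat\langle b\rangle\in E_{\varphi_{i(u)}}$ is large at every member of $X$. By $(\ddagger)$, the ordinals $i(\vec b\res n)$ are eventually defined and nonincreasing, hence eventually constant.

Suppose next that the indices are in $M$. Choose $z\in M$ with $B_z\cap M=\{(i,u)\mid u\in E_{\varphi_i}\}$, and then $n$ with $z\in b_n(0)$ and $\vec b\res n\in X$. By elementarity, $b_n(0)$ contains some $i$ with $(i,\vec b\res n)\in B_z$, and also a real $z'$ such that $B_{z'}$ is the section of $B_z$ at $i$. Then $B_{z'}\cap M=E_{\varphi_i}$. By stability and $(\dagger)$, the branch stays in $E_{\varphi_i}$ from $n$ onward.

It remains to express ``$c(\vec b)\in A$'' by an $M$-definable formula, which we do by means of Vaught transforms. For $p\in M^{<\omega}$, $t\in\kappa^{<\omega}$ with $|t|\le|p|$, and an ordinal $\beta$, let $\psi(p,t,\beta)$ be the following statement about a branch: for comeager many $e\in M^\omega$ extending $p$, either $t\notin T_{x_e}$ or $t$ has rank less than $\beta$ in $T_{x_e}$. The condition $t\notin T_{x_e}$ depends only on $p$ and on finitely many atoms, so it is expressed by a finite formula $\chi(p,t)$. By the Baire property and the wellordered additivity of the meager ideal, $\psi(p,t,\beta)$ is equivalent to
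$$\chi(p,t)\ \vee\ \bigwedge_{p'\supseteq p}\ \bigvee_{p''\supsetneq p'}\ \bigvee_{\beta'<\beta}\ \bigwedge_{\gamma<\kappa}\psi(p'',t\cat\langle\gamma\rangle,\beta').$$
By recursion on $\beta$, each $\psi(p,t,\beta)$ is thus expressed by an $M$-definable formula. The surjections are comeager in $M^\omega$, and wellfounded trees on $\kappa$ have rank below $\kappa^+$. So $c(\vec b)\in A$ if and only if $\neg\psi(\emptyset,\emptyset,\kappa^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
By pressing down, there are a real $z$ and a club $\CC'\subseteq\CC$ such that $z$ belongs to every $M\in\CC'$ and witnesses Lemma \ref{decide} for it. By $(\dagger)$ and stability, all initial segments of a branch lying in $\CC'$ agree with the empty stem about membership in $B_z$. By Lemma \ref{cut}, a chain of order $\eta$ lying in $\CC'$ therefore belongs to $A$ if and only if $\emptyset\in B_z$.
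\end{proof}

We can now build the models. Let $S_\gamma$ be the set of countable subsets of $\gamma$, which is small when $\gamma<\Theta$. By Lemma \ref{basic}(1), Fact \ref{facts}(1,3) and the regularity of $\Theta$, there are closed unboundedly many $\lambda\in(\omega_1,\Theta)$ that are closed under G\"odel pairing and satisfy the following for all $\gamma<\lambda$:
\begin{enumerate}
\item[(a)] the canonical enumeration of the $\OD$ subsets of $S_\gamma\times S_\gamma$ has length less than $\lambda$;
\item[(b)] $\theta_s<\lambda$ for all $s\in S_\gamma$;
\item[(c)] every $\OD$ subset of $\R\times S_\gamma$ is uniformized by a function that is ordinal definable from a member of $S_\lambda$.
\end{enumerate}
Fix such a $\lambda$ of cofinality at least $\theta_\emptyset$, and put $S=S_\lambda$. Every member of $S$ is bounded in $\lambda$. So is the range of every $\OD$ function from a set of reals to $\lambda$, since its order type is below $\theta_\emptyset$. Take for $\Lambda$ a cardinal between $\lambda$ and $\Theta$ that exceeds the number of $\OD$ subsets of $S\times\HC$, and fix $\rho$ as before.

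For $s,t\in S$, write $H_s=\HOD_s$, and write $s\le t$ if $s\in H_t$. For a point $M$, let $\tau_M=\rho[M]\cap\lambda$. For a chain $c=\langle M_\xi\mid\xi\le\alpha\rangle$, let
$$\hat c=\langle\tau_{M_\xi}\mid\xi\le\alpha\rangle\qquad\text{and}\qquad h(c)=M_\alpha\cap\omega_1.$$
Using G\"odel pairing, let $s\oplus t$ and $s\oplus c$ be members of $S$ that canonically code $(s,t)$ and $(s,\hat c)$. Our models are the countable transitive sets
$$W(s,c)=H_{s\oplus c}\cap V_{h(c)}.$$
Observe that $W(s,c_0\cat c_1)=W(s\oplus c_0,c_1)$.

\begin{theorem}\label{models}
There are $\eta<\Lambda$ and $s_0\in S$ such that for every $s\ge s_0$, the model $W(s,c)$ satisfies $\Th$ for $F_\eta$-almost all $c$.
\end{theorem}

For $p\in H_s\cap\HC$, write $s\rhd_\eta\varphi(p)$ if $W(s,c)\models\varphi(p)$ for $F_\eta$-almost all $c$. By Theorem \ref{ultra}, this relation respects the Boolean connectives. Any two choices of $\rho$ give the same set $\rho[M]$ for all $M$ in some club. Hence the image of $F_\eta$ under $c\mapsto(\hat c,h(c))$ is ordinal definable, and so is $\rhd_\eta$. By the choice of $\Lambda$, there are $0<\eta<\eta'<\Lambda$ for which $\rhd_\eta$ and $\rhd_{\eta'}$ coincide. Fix them, and call the common relation $\rhd$. Unless we say otherwise, ``almost all $c$'' now refers to $F_\eta$.

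\begin{sublemma}\label{nonew}
Let $s\in S$, $\beta<\omega_1$ and $\zeta<\Lambda$. Then $H_{s\oplus c}\cap V_\beta=H_s\cap V_\beta$ for $F_\zeta$-almost all $c$.
\end{sublemma}

\begin{proof}
Otherwise, by countable completeness, there is $\gamma<\beta$ such that for almost all $c$ the model $H_{s\oplus c}$ contains a subset of $H_s\cap V_\gamma$ that is not in $H_s$. Let $y_c$ be the first such subset in the canonical wellorder of $H_{s\oplus c}$. Since $H_s\cap V_\gamma$ is countable, $y_c$ takes a constant value $y$ almost everywhere. But then $y$ is ordinal definable from $s$, so $y\in H_s$.
\end{proof}

Call a chain $c$ of order $\eta$ or $\eta'$ \emph{typical for $s$} if, whenever $c=c_0\cat c_1$ and $\beta$ is an ordinal in $c_1(0)$,
\begin{enumerate}
\item[(i)] $W(s,c)\cap V_\beta=H_{s\oplus c_0}\cap V_\beta$, and
\item[(ii)] for all $p$ in this set and all $\varphi$, we have $W(s,c)\models\varphi(p)$ if and only if $s\oplus c_0\rhd\varphi(p)$.
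\end{enumerate}
Since $c$ is continuous at its last index, clause (ii) applies to each element of $W(s,c)$ for a suitable $c_0$.

\begin{sublemma}\label{typical}
Almost all chains of order $\eta$, and almost all chains of order $\eta'$, are typical for $s$. Consequently, if $p\in H_s\cap\HC$, and $t\rhd\varphi(q,p)$ for all $t\ge s$ and all $q\in H_t\cap\HC$, then $s\rhd\forall v\,\varphi(v,p)$.
\end{sublemma}

\begin{proof}
Let $\zeta$ be $\eta$ or $\eta'$. For fixed $c_0$ and $\beta$, both clauses hold for $F_\zeta$-almost all $c_1$, with $W(s\oplus c_0,c_1)$ in place of $W(s,c)$. For (i) this is Lemma \ref{nonew}, and for (ii) it follows from countable completeness. By normality, there is a club such that every $c_1$ of order $\zeta$ lying in it satisfies both clauses for all $c_0,\beta\in c_1(0)$. If $c=c_0\cat c_1$ has order $\zeta$ and lies in this club, then the same is true of $c_1$. So $c$ is typical. The last assertion is immediate from (ii).
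\end{proof}

The coincidence of the two orders now does the work of a repeat point in Radin forcing.

\begin{sublemma}\label{zfc}
For every $s\in S$, the model $W(s,c)$ satisfies $\ZFC$ for almost all $c$.
\end{sublemma}

\begin{proof}
As $F_\eta$ is an ultrafilter, it suffices to find one such $c$ of order $\eta$ in any given club. Shrink the club so that $\eta\in\rho[M]$ for all its points, and all chains of order $\eta$ or $\eta'$ lying in it are typical for $s$. Take a chain $c'$ of order $\eta'$ lying in it. The last index of $c'$ is a limit point of $D_\eta$, so $c'$ has a proper initial segment $c$ of order $\eta$.

By (i), $W(s,c)=W(s,c')\cap V_{h(c)}$. Given $p\in W(s,c)$, write $c=c_0\cat c_1$ with the rank of $p$ in $c_1(0)$. Applying (ii) to both chains gives
$$W(s,c)\models\varphi(p)\iff s\oplus c_0\rhd\varphi(p)\iff W(s,c')\models\varphi(p).$$
So $V_{h(c)}\prec V_{h(c')}$ holds in $H_{s\oplus c'}$, and $h(c)<h(c')$. By the theorem of Montague and Vaught \cite{MV}, the smaller structure satisfies $\ZFC$.
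\end{proof}

To find large cardinals and forcing notions in $W(s,c)$, we examine what the first point of $c$ contributes. Let $\mu$ be the image of $F_0$ under $M\mapsto\tau_M$. It is an ordinal definable, countably complete, normal, fine ultrafilter on $S$. Form the ultraproduct
$$N_s=\prod_{\tau\in S}H_{s\oplus\tau}\,/\,\mu.$$
\L o\'s's theorem holds because the factors are uniformly wellordered. The ultraproduct is wellfounded by $\DC$, and we take it to be transitive. Both $N_s$ and the wellorder it inherits are ordinal definable from $s$, so $N_s\subseteq H_s$. By normality, each $\beta\le\lambda$ is represented by $\tau\mapsto\otp(\tau\cap\beta)$. Each $X\subseteq\lambda$ in $H_s$ is then represented by $\tau\mapsto X^\tau$, where $X^\tau$ is the image of $X\cap\tau$ under the transitive collapse of $\tau$. The same holds for relations on $\lambda$. In particular, $N_s$ and $H_s$ have the same subsets of $\lambda$.

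Almost every $c$ is typical for $s$ and has all its points closed under $M\mapsto\otp(\tau_M)$. For such a $c$, with $\tau=\tau_{c(0)}$, clause (i) gives
\begin{equation}
W(s,c)\cap V_{\otp(\tau)+\omega}=H_{s\oplus\tau}\cap V_{\otp(\tau)+\omega}.\tag{$*$}
\end{equation}

\begin{sublemma}\label{woodin}
For every $s\in S$, we have $s\rhd{}$``there is a proper class of Woodin cardinals''.
\end{sublemma}

\begin{proof}
By Lemma \ref{typical}, it suffices to show for every $s\in S$ and $\beta<\omega_1$ that $s\rhd{}$``there is a Woodin cardinal above $\beta$''. The ordinal $\theta_s$ lies between $\omega_1$ and $\lambda$, by (b). It is Woodin in $H_s$, and hence in $N_s$. So $\otp(\tau\cap\theta_s)$ is a Woodin cardinal above $\beta$ in $H_{s\oplus\tau}$ for $\mu$-almost all $\tau$. Now apply $(*)$.
\end{proof}

\begin{sublemma}\label{generic}
If $s\le t$, then $W(t,c)$ is a set-forcing extension of $W(s,c)$ for almost all $c$.
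\end{sublemma}

\begin{proof}
Choose $\gamma<\lambda$ with $s,t\in S_\gamma$. Let $\Vop$ be Vop\v enka's forcing, consisting of the nonempty $\OD_s$ subsets of $S_\gamma$ ordered by inclusion. Each of these is the section at $s$ of an $\OD$ subset of $S_\gamma\times S_\gamma$. By (a), using least indices, we may regard $\Vop$ as a partial order in $H_s$ on a subset of $\lambda$. The set $G$ of conditions containing $t$ is an $H_s$-generic filter, by Vop\v enka's theorem. Note that $G\in H_t$.

For $\mu$-almost all $\tau$, the set $G^\tau$ is a filter on $\Vop^\tau$, by normality. We claim that it is almost always generic over $H_{s\oplus\tau}$. Otherwise let $E_\tau$ be the first dense set in $H_{s\oplus\tau}$ that it misses. The function $\tau\mapsto E_\tau$ represents a dense subset $E$ of $\Vop$ in $N_s\subseteq H_s$. Take $\beta\in G\cap E$. Then $\otp(\tau\cap\beta)\in G^\tau\cap E_\tau$ for almost all $\tau$, a contradiction.

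For $\alpha<\gamma$, let $\beta_\alpha$ be the index of the condition $\{t'\in S_\gamma\mid\alpha\in t'\}$. Since $t$ is countable, almost every $\tau$ contains $\beta_\alpha$ for all $\alpha\in t$. In that case $t=\{\alpha<\gamma\mid\beta_\alpha\in G\cap\tau\}$. So $t$ and $G^\tau$ are ordinal definable from each other, given $s$ and $\tau$. For almost all $c$, with $\tau=\tau_{c(0)}$, Lemma \ref{basic}(3) therefore yields
$$H_{t\oplus c}=H_{s\oplus c}[G^\tau].$$
By $(*)$, the forcing $\Vop^\tau$ belongs to $W(s,c)$, and $G^\tau$ is generic over $H_{s\oplus c}$. Since $W(s,c)$ satisfies $\ZFC$, cutting off at rank $h(c)$ gives $W(t,c)=W(s,c)[G^\tau]$.
\end{proof}

\begin{sublemma}\label{box}
Let $p\in H_s\cap\HC$. Then $s\rhd\Box\varphi(p)$ if and only if $t\rhd\varphi(p)$ for all $t\ge s$.
\end{sublemma}

\begin{proof}
The forward implication follows from Lemma \ref{generic}. For the converse, note that in $\ZFC$ the statement $\Box\varphi(p)$ says that no partial order on an ordinal forces $\neg\varphi(p)$. By Lemma \ref{typical}, it suffices to consider $t\ge s$ and such a partial order $\mathbb P\in H_t\cap\HC$, and to show that $t\rhd{}$``$\mathbb P$ does not force $\neg\varphi(p)$''.

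There are only countably many subsets of $\mathbb P$ in $H_t$, so there is an $H_t$-generic filter $g\subseteq\mathbb P$. By Lemma \ref{nonew}, it is generic over $H_{t\oplus c}$ for almost all $c$. By Lemmas \ref{basic}(3) and \ref{zfc}, we then have $W(t,c)[g]=W(t\oplus g,c)$ for almost all $c$. This model almost always satisfies $\varphi(p)$, because $t\oplus g\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Identify pairs $(\varphi,x)$, consisting of a formula and a real, with reals. Call $t\in S$ a \emph{witness} for $(\varphi,x)$ if $x\in H_t$ and $t\rhd\Box\varphi(x)$. To each pair that has a witness, assign the least $\gamma$ such that it has one in $S_\gamma$. This function is ordinal definable, and so its range is bounded by some $\gamma<\lambda$. By (c), there are $s_0\in S$ and an $\OD_{s_0}$ function $w$ that selects a witness for every pair that has one.

Suppose that $s\ge s_0$, that $x$ is a real in $H_s$, and that $s\rhd\Diamond\Box\varphi(x)$. By Lemma \ref{box}, applied to $\neg\Box\varphi(x)$, the pair $(\varphi,x)$ has a witness. The selected witness $w(\varphi,x)$ is ordinal definable from $s_0$ and $x$, so $w(\varphi,x)\le s$. Lemma \ref{box} now gives $s\rhd\varphi(x)$.

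By Lemma \ref{typical}, it follows for every $s\ge s_0$ that
$$s\rhd\forall x\in\R\,\bigl(\Diamond\Box\varphi(x)\to\varphi(x)\bigr).$$
One more application of Lemma \ref{box} puts $\Box$ in front of this sentence. So each instance of $\NMP$ holds in $W(s,c)$ for almost all $c$. The theorem follows by Lemmas \ref{zfc} and \ref{woodin} and countable completeness.
\end{proof}

From now on we work in $\ZFC$. Theorem \ref{models} allows any countable set to be coded into $s$. To capture an uncountable set we must collapse it first, and then make sure that the resulting model belongs to $V$. We use two theorems of Woodin. Let $\Gamma^\infty$ be the family of universally Baire sets of reals.

\begin{theorem}[Woodin; see \cite{Lar,MS}]\label{sealing}
Suppose that $\kappa$ is supercompact, that there is a proper class of Woodin cardinals, and that $g\subseteq\Col(\omega,2^{2^\kappa})$ is generic. Let $V'$ be a forcing extension of $V[g]$, and let $V'[G]$ be a forcing extension of $V'$. Then $L(\Gamma^\infty,\R)^{V'}$ satisfies $(\star)$, and all its sets of reals are universally Baire in $V'$. Moreover, there is an elementary embedding
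$$j:L(\Gamma^\infty,\R)^{V'}\to L(\Gamma^\infty,\R)^{V'[G]}$$
sending each universally Baire set to its canonical extension.
\end{theorem}

This is the Sealing Theorem, together with the fact that the sealed model satisfies $\AD_\R+{}$``$\Theta$ is regular''. For the latter see \cite[\S1]{MS}, where the model is represented as a derived model at a supercompact cardinal. That $\DC$ then holds in it is due to Solovay \cite{Sol}.

\begin{theorem}[Woodin; see {\cite[\S2.5]{Lar}}]\label{resurrect}
If there is a proper class of Woodin cardinals, then every true $\Sigma_2$ sentence can be forced over every forcing extension.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
The assertion that some set belongs to no transitive model of $\Th$ is $\Sigma_2$. If it were true, then by Theorem \ref{resurrect} it would hold in some $V'$ as in Theorem \ref{sealing}. So we may assume that $V$ is such a $V'$. Given a set $a$ of ordinals, say $a\subseteq\alpha$, it suffices to find a transitive model of $\Th$ containing $a$.

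Let $\NN=L(\Gamma^\infty,\R)$, and fix $\lambda,\Lambda,\rho,\eta,s_0$ as in Theorem \ref{models} in $\NN$. Let $\delta>\alpha$ be inaccessible, let $G\subseteq\Col(\omega,{<}\delta)$ be generic, and let $j:\NN\to\NN'$ be the embedding of Theorem \ref{sealing}. We use primes for images under $j$.

The map $\rho'$ is the rank function of the canonical extension of a universally Baire prewellorder, so it is definable in $V[G]$ from a tree in $V$. If $s_0=\{\rho(x_n)\mid n<\omega\}$, then $s_0'=\{\rho'(x_n)\mid n<\omega\}$. By the homogeneity of the collapse, $s_0'\in V$. Since $a$ is countable in $\NN'$, the set $s=s_0'\oplus a$ belongs to $S'$ as well as to $V$, and $s\ge s_0'$. By elementarity there is a club $\CC\in\NN'$ such that $W(s,c)^{\NN'}\models\Th$ for every chain $c$ of order $\eta'$ lying in $\CC$. We will find such a chain with $\hat c\in V$.

For limit $\beta<\delta$, let $M_\beta=\bigcup_{\gamma<\beta}\HC^{V[G\res\gamma]}$. In $V[G]$, these sets form a continuous increasing sequence of countable sets with union $\HC$. The sets $\rho'[M_\beta]\cap\lambda'$ form such a sequence with union $\lambda'$. In particular $\lambda'<\delta^+$, and the collapse preserves $\delta^+$. So we can fix in $V$ a continuous increasing sequence $\langle Y_\beta\mid\beta<\delta\rangle$ of sets of size less than $\delta$ with union $\lambda'$. There is then a closed unbounded set $C\subseteq\delta$, consisting of strong limit cardinals of $V$ above $\alpha$, such that for all $\beta\in C$,
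$$M_\beta\in\CC\qquad\text{and}\qquad\rho'[M_\beta]\cap\lambda'=Y_\beta.$$
By the $\delta$-chain condition, we may take $C\in V$.

If $\beta<\beta^*$ are in $C$, then $\langle M_\gamma\mid\gamma\in C,\ \gamma\le\beta\rangle$ belongs to $V[G\res\beta]$ and has hereditary size at most $\beta$ there. Hence it belongs to $M_{\beta^*}$. So when we enumerate the points $M_\beta$ for $\beta\in C$ in order, every initial segment with a last element is a chain in $\NN'$. Define the sets $D_\zeta$ for this whole sequence, using $\rho'$. By induction on $\zeta<\Lambda'$, taking diagonal intersections in $V[G]$, each $D_\zeta$ includes a closed unbounded subset of $\delta$. Cutting the sequence at $\min D_{\eta'}$ gives a chain $c$ of order $\eta'$ lying in $\CC$. The sequence $\hat c$ enumerates the sets $Y_\beta$ along an initial segment of $C$, so $\hat c\in V$.

Now $W=W(s,c)^{\NN'}$ is a transitive model of $\Th$. It contains $a$, because $a$ is definable from $s$ and $h(c)>\alpha$. The set $W$ and all its elements are ordinal definable in $V[G]$ from $s$ and $\hat c$, which belong to $V$. By homogeneity, $W\in V$.
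\end{proof}

We end with the application to large cardinals. Recall that the $\Sigma_2$ sentences are, up to equivalence in $\ZFC$, the \emph{local} ones, those of the form ``some $V_\alpha$ satisfies $\chi$''.

\begin{corollary}
Let $\mathsf{LC}$ be the theory $\ZFC+{}$``there are a supercompact cardinal and a proper class of Woodin cardinals''.
\begin{enumerate}
\item Under $\mathsf{LC}$, there is a transitive model of $\Th$ satisfying every true $\Sigma_2$ sentence, and each forceable $\Sigma_2$ sentence holds in some transitive model of $\Th$.
\item Every $\Sigma_2$ sentence consistent with $\mathsf{LC}$ is consistent with $\Th$. Equivalently, every $\Pi_2$ consequence of $\Th$ is a theorem of $\mathsf{LC}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\alpha$ above the least witnesses for all true $\Sigma_2$ sentences. By the Main Theorem, there is a transitive model $W$ of $\Th$ with $V_\alpha\in W$. Then $V_\alpha^W=V_\alpha$, so $W$ satisfies all these sentences. If a $\Sigma_2$ sentence $\psi$ is forceable, then $\Diamond\psi$ is a true $\Sigma_2$ sentence. We may therefore force $\psi$ over a countable transitive model elementarily equivalent to $W$, and set forcing preserves $\Th$. This proves (1), and (2) follows.
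\end{proof}

For example, if $\mathsf{LC}+I_0$ is consistent, then so is $\ZFC+\NMP+I_0+{}$``there is a proper class of Woodin cardinals''. Thus the conflict in Observation \ref{usuba} depends on the global character of extendibility, and disappears for local axioms of far greater consistency strength. Our method gives no control beyond the set that it captures, apart from the large cardinals supplied by the models $\HOD_s$. It leaves open whether $\NMP$ is consistent with a fully supercompact cardinal, or with a proper class of huge cardinals.

\begin{thebibliography}{Ham03}

\bibitem[CK11]{CK} A.~E. Caicedo and R.~Ketchersid. A trichotomy theorem in natural models of $\AD^+$. In \emph{Set Theory and Its Applications}, Contemp. Math. 533, pages 227--258. Amer. Math. Soc., 2011.

\bibitem[Ham03]{Ham} J.~D. Hamkins. A simple maximality principle. \emph{J. Symbolic Logic}, 68:527--550, 2003.

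\bibitem[HW05]{HW} J.~D. Hamkins and W.~H. Woodin. The Necessary Maximality Principle for c.c.c.~forcing is equiconsistent with a weakly compact cardinal. \emph{Math. Logic Quart.}, 51:493--498, 2005.

\bibitem[KW10]{KW} P.~Koellner and W.~H. Woodin. Large cardinals from determinacy. In \emph{Handbook of Set Theory}, pages 1951--2119. Springer, 2010.

\bibitem[Lar04]{Lar} P.~B. Larson. \emph{The Stationary Tower: Notes on a Course by W.~Hugh Woodin}. University Lecture Series 32. Amer. Math. Soc., 2004.

\bibitem[Mar20]{Mar} D.~A. Martin. Games of countable length. In \emph{Large Cardinals, Determinacy and Other Topics: The Cabal Seminar, Volume IV}. Cambridge University Press, 2020.

\bibitem[MS23]{MS} S.~M\"uller and G.~Sargsyan. Towards a generic absoluteness theorem for Chang models. arXiv:2304.07623.

\bibitem[MV59]{MV} R.~Montague and R.~L. Vaught. Natural models of set theories. \emph{Fund. Math.}, 47:219--242, 1959.

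\bibitem[Rad82]{Rad} L.~B. Radin. Adding closed cofinal sequences to large cardinals. \emph{Ann. Math. Logic}, 22:243--261, 1982.

\bibitem[Sol78]{Sol} R.~M. Solovay. The independence of DC from AD. In \emph{Cabal Seminar 76--77}, Lecture Notes in Math. 689, pages 171--183. Springer, 1978.

\bibitem[SV02]{SV} J.~Stavi and J.~V\"a\"an\"anen. Reflection principles for the continuum. In \emph{Logic and Algebra}, Contemp. Math. 302, pages 59--84. Amer. Math. Soc., 2002.

\bibitem[Tra13]{Tra} N.~Trang. \emph{Generalized Solovay Measures, the HOD Analysis, and the Core Model Induction}. PhD thesis, University of California, Berkeley, 2013.

\bibitem[Usu17]{Usu17} T.~Usuba. The downward directed grounds hypothesis and very large cardinals. \emph{J. Math. Logic}, 17:1750009, 2017.

\bibitem[Usu19]{Usu19} T.~Usuba. Extendible cardinals and the mantle. \emph{Arch. Math. Logic}, 58:71--75, 2019.

\end{thebibliography}
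\end{document}
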